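\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\spn}{span}

\title[Heat kernel null sets]{Heat kernel null sets in infinite dimensional
Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the nilpotent Banach Carnot groups in which the Aronszajn null sets
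are exactly the sets that are null for all hypoelliptic heat kernel measures.
They are the groups whose Lie algebra has a closed ideal of finite codimension
with finite dimensional derived algebra. For semi-infinite Carnot groups of any
step, we show further that heat kernel measure is equivalent to the product of a
Gaussian measure and Lebesgue measure, and hence is quasi-invariant. These results
were previously known for Heisenberg-like groups, which have step two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s.intro}
We compare two notions of negligible set in infinite dimensional Carnot groups,
one defined by horizontal lines and the other by Brownian motion, and we find the
exact algebraic condition under which they agree. We also prove a Cameron-Martin
theorem for hypoelliptic heat kernel measures in arbitrary step. Our main tool is
the description of Brownian motion as a finite sum of multiple stochastic
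integrals, which Melcher \cite{Mel09} used to study elliptic heat kernels.

In a separable Banach space, a real Lipschitz function is G\^ateaux
differentiable off an Aronszajn null set \cite{Aro76}. Such sets are null for
every non-degenerate Gaussian measure \cite{Phe78}, and Cs\"ornyei \cite{Cso99}
proved the converse. Le Donne, Li, and Moisala \cite{LLM21} carried the
differentiability theorem over to infinite dimensional Carnot groups, where the
natural substitutes for Gaussian measures are the hypoelliptic heat kernel
measures. Eldredge, Gordina, Le Donne, and Li \cite{EGLL23} then studied the
analogue of Cs\"ornyei's theorem. They obtained it in general for a non-abelian
version of cube measures. For heat kernel measures they obtained it on
Heisenberg-like groups, which have step two and a finite dimensional commutator
subgroup. The hypoelliptic regularity theorems of \cite{BGM13,DEM16} have the same
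restriction. To our knowledge, the problem has remained open in every higher step.

Here is a summary of the results; the definitions are in Sections \ref{s.carnot}
and \ref{s.BM}. Let $\g=V_1\oplus\cdots\oplus V_r$ be a separable stratified
Banach Lie algebra, with group $G$ and first layer $W=V_1$. A heat kernel measure
is the law at time one of a Brownian motion on $G$ driven by a non-degenerate
Brownian motion on $W$. A Borel set is \emph{heat kernel null} if all its left
translates are null for all such measures. Theorem \ref{t.main} says that heat
kernel null sets are always Aronszajn null, and that the two classes coincide if
and only if
\begin{equation}
\label{F}\tag{F}
\g\text{ has a closed ideal }\mathfrak n\text{ with }
\dim\g/\mathfrak n<\infty\text{ and }\dim[\mathfrak n,\mathfrak n]<\infty.
\end{equation}
In particular they coincide, in every step, when $\dim[\g,\g]<\infty$. These are
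the stratified groups among the semi-infinite Lie groups of \cite{Mel09}. The
classes differ for an $\ell^2$-sum of three dimensional Heisenberg groups.

Section \ref{s.prelim} collects facts about Gaussian measures and bilinear maps.
In Section \ref{s.carnot}, we show that \eqref{F} holds exactly when the
operators $\Ad(g)|_W$, with $g$ in the subgroup generated by $W$, span a finite
dimensional space modulo operators of finite rank. We also give examples.

In Section \ref{s.BM}, we construct Brownian motion. As in \cite{Mel09},
continuity of the bracket makes the kernels in the Chen-Strichartz expansion
Hilbert-Schmidt, together with their partial traces. We use the expansion to see
that the endpoint is a polynomial function of finite dimensional shifts of the
driving path. This property takes the place of the curvature bounds used in
\cite{Mel09,BGM13}.

The main theorems are proved in Section \ref{s.hk}. Theorem \ref{t.equiv} shows
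that if $\dim[\g,\g]<\infty$, then the heat kernel measure induced by a Gaussian
measure $\gamma$ is equivalent to $\gamma\otimes\Leb$. This extends the
quasi-invariance of \cite{BGM13} and the positivity of the density in
\cite{DEM16} to all steps. Theorems \ref{t.csornyei} and \ref{t.ac} give the two
inclusions between the classes of null sets. When \eqref{F} fails, Theorem
\ref{t.sing} produces a heat kernel measure carried by a set which meets every
horizontal line transverse to a fixed hyperplane in at most two points. The
reason is that the higher layers of the endpoint record, by the law of large
numbers, infinitely many time integrals along the path. These integrals are
unchanged along a horizontal line, but they pin down the position on that line.

For elliptic heat kernel measures on infinite dimensional nilpotent groups, see
also \cite{DG08,Mel21}.

\section{Preliminaries}
\label{s.prelim}
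\subsection{Gaussian measures}
Let $W$ be an infinite dimensional real separable Banach space. Gaussian measures
on $W$ will be centered and of full support. The facts recalled here may be found
in \cite{Bog98}.

Given such a measure $\gamma$, let $H$ be its Cameron-Martin space, which is dense
in $W$, and let $B$ be a Brownian motion on $W$ with $\Law(B_1)=\gamma$. For an
orthonormal basis $\{h_i\}$ of $H$, we have $B=\sum_iB^ih_i$ with independent real
Brownian motions $B^i$. The partial sums $P_nB$ converge almost surely, uniformly
on bounded intervals, and $P_nw\to w$ in $L^k(\gamma;W)$ for all $k<\infty$. If
$M$ is a bounded $p$-linear form on $W$, then
\begin{equation}
\label{e.HS}
\sum_{i_1,\ldots,i_p}M(h_{i_1},\ldots,h_{i_p})^2
=\int_{W^p}M^2\,d\gamma^{\otimes p}<\infty.
\end{equation}
If $\theta:[0,1]\to H$ is piecewise linear and $\theta(0)=0$, then $B$ and
$B+\theta$ have equivalent laws on $C([0,1],W)$.

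\begin{lem}
\label{l.basis}
Let $\{a_i\}\subset W$ have dense span, and set
\[ d_n=\min\Big\{\Big\|\sum_{i\le n}c_ia_i\Big\|:\max_{i\le n}|c_i|=1\Big\}. \]
Suppose that
\begin{equation}
\label{e.lac}
\sum_{i>n}\|a_i\|<d_n/n\quad\text{for infinitely many }n.
\end{equation}
Then $\{a_i\}$ is an orthonormal basis of the Cameron-Martin space of a Gaussian
measure on $W$.
\end{lem}
\begin{proof}
Take the law of $\sum\xi_ia_i$, with $\xi_i$ independent standard normal
variables. It suffices to check that $c\mapsto\sum c_ia_i$ is injective on
$\ell^2$. If $\sum c_ia_i=0$, then \eqref{e.lac} gives
$\max_{i\le n}|c_i|\le\|c\|_\infty/n$ for infinitely many $n$, so $c=0$.
\end{proof}

\subsection{Bilinear maps of finite rank}
The first part of the next lemma is due to Amitsur \cite{Ami65}. The second is a
linear analogue of B.~H.~Neumann's theorem on groups with bounded conjugacy
classes \cite{Neu54}.

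\begin{lem}
\label{l.rank}
\begin{enumerate}
\item Let $L_1,\ldots,L_d:U\to V$ be linear maps of real vector spaces, no
non-trivial linear combination of which has finite rank. Let $Z\subset V$ be a
finite dimensional subspace. Then there are $x_1,x_2,\ldots\in U$ such that all
the vectors $L_bx_i$ are linearly independent modulo $Z$.
\item Let $b:X\times Y\to V$ be a continuous bilinear map of Banach spaces. If all
the maps $b(x,\cdot)$ and $b(\cdot,y)$ have finite rank, then the range of $b$
spans a finite dimensional space.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b:X\times Y\to V$ be any bilinear map for which the rank of $b(x,\cdot)$ has
a finite maximum $k$, attained at $x_0$. Then
\begin{equation}
\label{e.max}
b(x_0,y)=0\quad\Longrightarrow\quad b(X,y)\subset b(x_0,Y).
\end{equation}
Indeed, let $b(x_0,y_1),\ldots,b(x_0,y_k)$ be independent. If
$b(x,y)\notin b(x_0,Y)$, then for small $t\neq0$ the vectors $b(x_0+tx,y_i)$ and
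$t^{-1}b(x_0+tx,y)=b(x,y)$ are independent, contrary to the choice of $k$.

For (1), apply \eqref{e.max} to the map $(x,c)\mapsto\sum_bc_bL_bx\in V/Z$ on
$U\times\R^d$. It shows that $L_1x_0,\ldots,L_dx_0$ are independent modulo $Z$.
Add these vectors to $Z$ and repeat.

For (2), the sets $\{x:\operatorname{rank}b(x,\cdot)\le k\}$ are closed, so one of
them has interior by Baire's theorem. Hence the rank is bounded. The kernel of
$b(x_0,\cdot)$ has a complement with a finite basis $y_1,\ldots,y_k$, and by
\eqref{e.max} the range of $b$ lies in $b(x_0,Y)+\sum_ib(X,y_i)$.
\end{proof}

\begin{lem}
\label{l.closed}
A linear subspace $W_0\subset W$ of finite codimension which is a countable union
of closed sets $C_n$ is closed.
\end{lem}
\begin{proof}
Let $F$ be a complement. One of the closed sets $C_n+\{x\in F:\|x\|\le m\}$ has
interior, so the projection onto $F$ along $W_0$ is bounded.
\end{proof}

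\section{Banach Carnot algebras and groups}
\label{s.carnot}
For subspaces $U,U'$ of a Lie algebra, $[U,U']$ denotes the linear span of the
brackets.

\begin{defn}
A \emph{Banach Carnot algebra} is a real separable Banach space
$\g=V_1\oplus\cdots\oplus V_r$, with closed summands and a continuous Lie bracket,
such that $V_{j+1}$ is the closure of $[V_1,V_j]$ for $j<r$ and $[V_1,V_r]=0$. We
write $W=V_1$ and assume that $\dim W=\infty$. The \emph{Banach Carnot group} $G$
is $\g$ with the Baker-Campbell-Hausdorff product.
\end{defn}

These groups are Banach homogeneous groups in the sense of \cite{MR14} and
infinite dimensional Carnot groups in the sense of \cite{LLM21}. We write $e^X$
for $X\in\g$ regarded as an element of $G$, and $\tilde X$ for the associated left
invariant vector field. The dilation $D_R$ acts on $V_j$ as multiplication by
$R^j$. A \emph{horizontal line} is a set $\{ge^{tX}:t\in\R\}$ with $0\ne X\in W$.
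We will often use that $W$ generates a dense subalgebra, and that finitely
generated subalgebras are finite dimensional.

\subsection{The finiteness condition}
\begin{notation}
\label{n.A}
Consider the bounded operators $A:W\to\g$ modulo those of finite rank. The Lie
algebra $\g$ acts on their classes by $x\cdot[A]=[\ad_x\circ A]$. Let $\iota\neq0$
be the class of the inclusion, and set
\[ \A_j=\spn\{x_1\cdots x_j\cdot\iota:x_1,\ldots,x_j\in W\},\qquad
\A=\A_0\oplus\cdots\oplus\A_{r-1}. \]
The sum is direct because elements of $\A_j$ are represented by operators into
$V_{j+1}$. No topology on $\A$ will be used.
\end{notation}

Operators of rank at most $k$ form a closed set. Therefore, by Lemma
\ref{l.closed}, the annihilator in $W$ of a finite dimensional subspace of $\A$ is
closed whenever it has finite codimension.

\begin{prop}
\label{p.F}
The following are equivalent.
\begin{enumerate}
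\item Condition \eqref{F} holds.
\item $\ad_x$ has finite rank for all $x$ in a subspace of finite codimension in
$W$.
\item $\dim\A<\infty$.
\end{enumerate}
In this case, $\mathfrak n$ may be taken to be the closed ideal generated by a
closed subspace $W_0$ of finite codimension in $W$.
\end{prop}
\begin{proof}
If (1) holds, then (2) holds with the subspace $W\cap\mathfrak n$. If (2) holds,
then $\A$ is spanned by the words of length less than $r$ in a basis of a
complementary subspace, which gives (3).

Assume (3). Then $W_0=\{x\in W:x\cdot\A=0\}$ has finite codimension and so is
closed. Let $F$ be a complement, let $\mathcal U$ be the finite dimensional unital
algebra of operators generated by $\ad_F$, and put
$\mathfrak m=\spn(\mathcal UW_0)$. Let $\mathfrak a$ be the Lie algebra generated
by $\mathfrak m$.

For $v\in\mathfrak a$, the operator $\ad_v$ is a linear combination of products
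$\ad_{x_1}\cdots\ad_{x_j}$ with all $x_i\in W$ and some $x_i\in W_0$. Hence
$\ad_v\circ u|_W$ has finite rank for $u\in\mathcal U$, and $[v,\mathfrak m]$ is
finite dimensional. Apply Lemma \ref{l.rank}(2) to the maps
$(x,y)\mapsto[ux,u'y]$ on $W_0\times W_0$, with $u,u'$ in a basis of $\mathcal U$.
It follows that $[\mathfrak m,\mathfrak m]$ is finite dimensional. So are
$[[\mathfrak m,\mathfrak m],\mathfrak m]$ and the further brackets with
$\mathfrak m$, and thus $\dim[\mathfrak a,\mathfrak a]<\infty$.

Since $\mathfrak a$ is invariant under $\ad_F$ and $\ad_{W_0}$, its closure
$\mathfrak n$ is the closed ideal generated by $W_0$. By continuity,
$[\mathfrak n,\mathfrak n]=[\mathfrak a,\mathfrak a]$. The image of $F$ generates
a dense subalgebra of $\g/\mathfrak n$, so this quotient is finite dimensional.
\end{proof}

\subsection{Examples}
\begin{example}
If $\dim[\g,\g]<\infty$, then \eqref{F} holds with $\mathfrak n=\g$. Following
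\cite{Mel09}, we call such $G$ \emph{semi-infinite}. The case $r=2$ gives the
Heisenberg-like groups of \cite{DG08,BGM13,DEM16}.
\end{example}

\begin{example}
Let $U_1,\ldots,U_r$ be copies of one infinite dimensional separable Banach space.
Put $W=\R e\oplus U_1$ and $V_j=U_j$ for $j\ge2$. Let the spaces $U_j$ commute,
and let $\ad_e$ identify $U_j$ with $U_{j+1}$ for $j<r$. For $r\ge2$ the derived
algebra is infinite dimensional, but \eqref{F} holds because there is an abelian
ideal of codimension one.
\end{example}

\begin{example}
Let $W=\ell^2\times\ell^2$ and $V_2=\ell^1$, with
$[(x,y),(x',y')]=(x_ny_n'-x_n'y_n)_n$. This is the $\ell^2$-sum of three
dimensional Heisenberg groups. Here $\ad_w$ has finite rank only for finitely
supported $w\in W$, so \eqref{F} fails. It also fails for the free step two
algebra $\ell^2\oplus\Lambda^2\ell^2$.
\end{example}

\subsection{Aronszajn null sets}
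\begin{defn}
Let $K$ be a connected finite dimensional Lie subgroup of $G$. A Borel set
$E\subset G$ is \emph{$K$-null} if $\{k\in K:gk\in E\}$ has Haar measure zero for
every $g\in G$. When $K=\{e^{tX}\}_{t\in\R}$, we say that $E$ is \emph{$X$-null}.
A Borel set $E$ is \emph{Aronszajn null} if, for every sequence
$\{X_i\}\subset W\setminus\{0\}$ with dense span, $E=\bigcup_iE_i$ with each $E_i$
a Borel $X_i$-null set.
\end{defn}

All these classes are invariant under left translation. The next lemma is the
non-abelian form of an observation in \cite{Aro76}; compare \cite{EGLL23}.

\begin{lem}
\label{l.decomp}
If $X_1,\ldots,X_n$ generate the Lie algebra of $K$, then every $K$-null set is a
finite union of sets each of which is $X_i$-null for some $i$.
\end{lem}
\begin{proof}
By Chow's theorem, there are $Y_1,\ldots,Y_m\in\{X_1,\ldots,X_n\}$ such that the
polynomial map $t\mapsto e^{t_1Y_1}\cdots e^{t_mY_m}$ into $K$ is a submersion at
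some point, and hence almost everywhere. For a $K$-null set $E$, put $E_m=E$ and
\[ E_{j-1}=\{g:\Leb\{t:ge^{tY_j}\in E_j\}>0\}. \]
Then $E_0=\emptyset$ by Fubini's theorem. As $E_{j-1}$ is a union of lines in
direction $Y_j$, the set $E_j\setminus E_{j-1}$ is $Y_j$-null. These sets cover
$E$.
\end{proof}

\section{Brownian motion}
\label{s.BM}
Fix $\gamma$ and an orthonormal basis $\{h_i\}$ of $H$. Write $\delta$ for the
Stratonovich differential, and let $g^n$ solve
\[ \delta g^n_t=\sum_{i=1}^n\tilde h_i(g^n_t)\,\delta B^i_t,\qquad g^n_0=0. \]
This process lives in a finite dimensional subgroup. For a bounded $j$-linear map
$M$ on $W$, put
\[ I^n_t(M)=\int_{0<s_1<\cdots<s_j<t}
M(\delta P_nB_{s_1},\ldots,\delta P_nB_{s_j}). \]
The Chen-Strichartz formula \cite{Str87,Cas93} reads
\begin{equation}
\label{e.CS}
g^n_t=\sum_{j=1}^rI^n_t(T_j),
\end{equation}
where $T_j:W^j\to V_j$ is a universal linear combination of iterated brackets of
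its arguments, and $T_1$ is the identity. Iterating the equation
$\delta\Ad(g^n)=\Ad(g^n)\ad_{\delta P_nB}$ gives
\begin{equation}
\label{e.Ad}
\Ad(g^n_t)=\mathrm{Id}+\sum_{j=1}^{r-1}
I^n_t\big((w_1,\ldots,w_j)\mapsto\ad_{w_1}\cdots\ad_{w_j}\big).
\end{equation}

\subsection{Multiple Stratonovich integrals}
The following is the argument of \cite[Section 4]{Mel09}, arranged for an
arbitrary bounded multilinear map.

\begin{prop}
\label{p.int}
Let $M$ be a bounded $j$-linear map from $W$ to a finite dimensional space. Then
$I^n(M)$ converges in $L^2$, uniformly on $[0,1]$, to a continuous semimartingale
$I(M)$ which does not depend on the basis. Moreover,
\begin{equation}
\label{e.cov}
d\langle I(M),B^i\rangle_t=I_t\big(M(\cdot,\ldots,\cdot,h_i)\big)\,dt,
\end{equation}
where $I$ of a constant is that constant.
\end{prop}
\begin{proof}
We may take $M$ real valued. In It\^o form, $I^n(M)$ is a linear combination of
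iterated integrals, one for each collection $\alpha$ of disjoint pairs of adjacent
arguments. Each pair is replaced by $\sum_{i\le n}h_i\otimes h_i\,ds$, and the
remaining $p$ arguments by It\^o differentials. Denote the resulting $p$-linear
kernel by $M^n_\alpha$.

This kernel is obtained by inserting $(P_nw,P_nw)$ in each pair, integrating these
variables against $\gamma$, and composing the other arguments with $P_n$. Since
$P_nw\to w$ in every $L^k(\gamma;W)$, it converges in $L^2(\gamma^{\otimes p})$ to
the bounded form $M_\alpha$ defined in the same way without $P_n$. As in
\eqref{e.HS}, this is convergence in Hilbert-Schmidt norm on $H$. The It\^o
isometry and Doob's inequality give the convergence of each iterated integral, and
the kernels $M_\alpha$ involve no basis. Each term is a martingale or the time
integral of a term of the same kind. Hence \eqref{e.cov}, which holds for $I^n$
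when $n\ge i$, passes to the limit.
\end{proof}

\subsection{Finite dimensional approximations}
\begin{defn}
\label{d.hk}
Suppose that, for some orthonormal basis of $H$, the variables $g^n_1$ converge in
probability in $G$ to a variable $g_1$. We call $\nu=\Law(g_1)$ the \emph{heat
kernel measure} induced by $\gamma$. A Borel set $E$ is \emph{heat kernel null} if
$\nu(g^{-1}E)=0$ for all $g\in G$ and all heat kernel measures $\nu$.
\end{defn}

By Proposition \ref{p.int}, $\lambda(g_1)$ is independent of the basis for each
$\lambda\in\g^*$, and therefore so is $g_1$. Other times are obtained by rescaling
$\gamma$. When $r=1$, heat kernel null means Gaussian null.

\begin{example}
\label{ex.l1}
Let $\{a_i\}\subset W$ satisfy $\sum\|a_i\|<\infty$, and drive the equation by
$\sum B^ia_i$. The series
\begin{equation}
\label{e.series}
g_1=\sum_{j=1}^r\sum_{i_1,\ldots,i_j}T_j(a_{i_1},\ldots,a_{i_j})
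\int_{0<s_1<\cdots<s_j<1}\delta B^{i_1}_{s_1}\cdots\delta B^{i_j}_{s_j}
\end{equation}
converges absolutely in $L^1(\mathbb P;\g)$, because the scalar integrals are
bounded in $L^1$. It depends continuously on $\{a_i\}\in\ell^1(W)$. Under the
hypotheses of Lemma \ref{l.basis}, its law is a heat kernel measure. So every
Banach Carnot group carries heat kernel measures.
\end{example}

\begin{notation}
\label{n.F}
Suppose that \eqref{F} holds. Take $W_0$ and $\mathfrak n$ as in Proposition
\ref{p.F}. Let $\mathfrak c=[\mathfrak n,\mathfrak n]$, a finite dimensional
ideal, and let $C$ be the corresponding normal subgroup. Let $F$ be the orthogonal
complement of $H\cap W_0$ in $H$. Since $H$ is dense, $W=F\oplus W_0$ and
$H\cap W_0$ is dense in $W_0$. Choose the basis so that $h_1,\ldots,h_q$ span $F$.
Put $f=g^q$ and $B'=B-P_qB$. These are independent, and $B'$ takes values in
$W_0$. On the group $G_F$ generated by $F$, write
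\[ \Ad(x)=\sum_{b=1}^d\varphi_b(x)u_b \]
with real polynomials $\varphi_b$ and operators $u_b$ in the unital algebra
$\mathcal U$ generated by $\ad_F$.
\end{notation}

\begin{prop}
\label{p.approx}
If \eqref{F} holds, then every Gaussian measure on $W$ induces a heat kernel
measure. With the basis of Notation \ref{n.F}, $g^n$ converges in probability,
uniformly on $[0,1]$, to a process $g$, and
\begin{equation}
\label{e.factor}
g_t=\exp\Big(\sum_bu_b\int_0^t\varphi_b(f_s)\,dB'_s\Big)f_t
\quad\text{modulo }C.
\end{equation}
\end{prop}
\begin{proof}
For $n\ge q$, the process $k=g^nf^{-1}$ satisfies
$k^{-1}\delta k=\Ad(f)\,\delta P_nB'$. Since $\mathfrak n/\mathfrak c$ is abelian
and $f$ is independent of $B'$, \eqref{e.factor} holds for $g^n$ with $P_nB'$ in
place of $B'$. Conditionally on $f$, the integral $\int\varphi_b(f)\,dB'$ is a
deterministic time change of a copy of $B'$, so its projections converge
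uniformly. Thus $g^n$ converges in $\g/\mathfrak c$. Its image under a continuous
linear projection onto $\mathfrak c$ converges by \eqref{e.CS} and Proposition
\ref{p.int}. Together these give convergence in $\g$.
\end{proof}

\subsection{Polynomial dependence on the driving path}
\begin{notation}
Let $\mathcal P_{m,N}$ be the finite dimensional space of paths
$\theta:[0,1]\to\spn\{h_1,\ldots,h_m\}$ which start at $0$ and are affine on the
dyadic intervals of length $2^{-N}$. A Borel functional $Y=Y(B)$ with values in a
separable Banach space is \emph{polynomial} if, on each $\mathcal P_{m,N}$, there
is a random polynomial map $\Psi=\Psi_B$ of bounded degree such that
$Y(B+\theta)=\Psi(\theta)$ almost surely for each $\theta$. We write
$\partial_\theta Y=\Psi'(0)\theta$.
\end{notation}

For each $\theta$ we have $\Psi_{B+\theta}=\Psi_B(\theta+\cdot)$ almost surely.
By the Cameron-Martin theorem and Fubini's theorem, a Borel set $A$ of paths
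satisfies
\begin{equation}
\label{e.fub}
\mathbb P(B\in A)=0\iff
\Leb\{\theta\in\mathcal P_{m,N}:B+\theta\in A\}=0\text{ almost surely}.
\end{equation}

\begin{prop}
\label{p.poly}
If \eqref{F} holds, then $g_1$ is polynomial. The $V_j$ component of $\Psi$ has
degree at most $j$, and its homogeneous part of degree $j$ is the $V_j$ component
of the endpoint of the horizontal curve driven by $\theta$ alone. Moreover,
\begin{equation}
\label{e.var}
\partial_\theta g_1=R_{g_1*}\int_0^1\Ad(g_s)\dot\theta_s\,ds,
\end{equation}
where $R_g$ denotes right translation.
\end{prop}
\begin{proof}
For $g^n$ with $n\ge m$, the first two assertions follow from \eqref{e.CS}, and
\eqref{e.var} is the usual variation formula. By the Cameron-Martin theorem,
$g_1^n(B+\theta)$ converges in probability for each $\theta$. Interpolation at
finitely many points shows that the coefficients of these polynomials converge.
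The assertions now pass to the limit by Proposition \ref{p.approx}.
\end{proof}

The next lemma is a directional version of the stratification method for
Gaussian functionals \cite{DLS98}.

\begin{lem}
\label{l.ac}
Let $Y$ be a polynomial functional with values in a nilpotent Banach Lie group,
identified with its Lie algebra, and let $X\ne0$ belong to that algebra. Suppose
that, for $i$ in a finite set, there are random continuous paths $v_i$, lying in a
random finite dimensional space, such that
\[ \partial_\theta Y=\int_0^1\chi(s)v_i(s)\,ds
\quad\text{whenever }\dot\theta=\chi h_i
\text{ with $\chi$ a dyadic step function}. \]
If $\tilde X(Y)$ almost surely belongs to the span of the vectors $v_i(s)$, then
$\mathbb P(Y\in E)=0$ for every $X$-null set $E$.
\end{lem}
\begin{proof}
Fix $m$ larger than the given indices. Let $\Omega_N$ be the event that
$\tilde X(Y)=\partial_\theta Y$ for some $\theta\in\mathcal P_{m,N}$. The spans of
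the averages of the $v_i$ over the dyadic intervals of length $2^{-N}$ increase
with $N$. They stabilize, and then contain all $v_i(s)$ by continuity. So
$\bigcup_N\Omega_N$ has probability one. By \eqref{e.fub}, it suffices to show
that, for any polynomial map $\Psi$ from a Euclidean space into the group,
\[ \{\theta:\Psi(\theta)\in E,\ \tilde X(\Psi(\theta))\in
\operatorname{Range}\Psi'(\theta)\} \]
is Lebesgue null.

The maps $\Psi$ and $\tilde X\circ\Psi$ take values in one finite dimensional
space. Let $O$ be the open set of full measure on which $\Psi'$ has maximal rank.
On $O$, the range condition is the vanishing of certain minors, which are
polynomials in $\theta$. So it holds on a null set or on all of $O$. In the second
case, there is a smooth nowhere vanishing vector field $\xi$ on $O$ with
$\Psi'\xi=\tilde X\circ\Psi$. Its integral curves satisfy
$\Psi(\theta_t)=\Psi(\theta_0)e^{tX}$, and so meet $\Psi^{-1}(E)$ for a null set
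of times. Fubini's theorem in flow boxes completes the proof.
\end{proof}

\section{Heat kernel measure}
\label{s.hk}
\subsection{Quasi-invariance on semi-infinite groups}
Positivity of a density is classically deduced from a regular point of the
deterministic endpoint map \cite{BAL91}. Here one regular point suffices, by
dilation, even though infinitely many coordinates of the endpoint are held fixed.

\begin{thm}
\label{t.equiv}
Suppose that $\mathfrak v=V_2\oplus\cdots\oplus V_r$ is finite dimensional. Then
the heat kernel measure $\nu$ induced by $\gamma$ is equivalent to
$\gamma\otimes\Leb$ on $G=W\times\mathfrak v$.
\end{thm}
\begin{proof}
Brackets of the $h_i$ span a dense subspace of $\mathfrak v$. So, for some $m$,
the vectors $h_1,\ldots,h_m$ generate $\spn\{h_1,\ldots,h_m\}\oplus\mathfrak v$.
By Chow's theorem, the deterministic endpoint map into this group is a submersion
at some piecewise linear path, with respect to the increments of that path. Follow
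the path by its reversal. We obtain $N$ and $\theta_0\in\mathcal P_{m,N}$ at which
the endpoint map is a submersion with value $0$.

Let $\mathcal L=\{\theta\in\mathcal P_{m,N}:\theta(1)=0\}$. The $W$ component of
the endpoint is $\theta(1)$. Hence the restriction $\Psi_0:\mathcal L\to\mathfrak
v$ of the endpoint map is a submersion at $\theta_0$, and $\Psi_0(\theta_0)=0$.

For $\theta\in\mathcal L$, write $g_1(B+\theta)=(B_1,\Psi(\theta))$. By
Proposition \ref{p.poly}, almost surely
\[ D_{1/R}\Psi(R\theta)\longrightarrow\Psi_0(\theta)\quad\text{as }R\to\infty, \]
coefficient by coefficient. By the inverse function theorem, the ranges of the
maps on the left contain a fixed neighborhood $U$ of $0$ for all large $R$. Thus
$\Psi(\mathcal L)\supset D_RU$ for all large $R$, and $\Psi$ is onto.

By Sard's theorem, almost every point of $\mathfrak v$ is the image of a point at
which $\Psi$ is a submersion. So sets of positive measure have preimages of
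positive measure. Also, being polynomial, $\Psi$ is a submersion almost
everywhere, so null sets have null preimages. By \eqref{e.fub}, which holds
equally for $\mathcal L$, we conclude that $\nu(E)=0$ if and only if
$\Leb\{v:(B_1,v)\in E\}=0$ almost surely.
\end{proof}

\begin{cor}
Let $G$ be semi-infinite. The left and right translates of $\nu$ by $(w,v)$ are
equivalent to $\nu$ if $w\in H$, and singular to $\nu$ otherwise. Two heat kernel
measures are equivalent if the inducing Gaussian measures are equivalent, and are
singular otherwise.
\end{cor}
\begin{proof}
A translation by $(w,v)$ shifts $W$ by $w$. It acts between the fibers by
triangular polynomial bijections with Jacobian one. Apply the Cameron-Martin and
Feldman-H\'ajek theorems.
\end{proof}

\subsection{Heat kernel null sets are Aronszajn null}
This inclusion needs no hypothesis on $G$. As in \cite{Cso99,EGLL23}, the measure
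is built by successive small perturbations. We use a change of topology to keep
the limit inside the given set.

\begin{thm}
\label{t.csornyei}
In every Banach Carnot group, heat kernel null sets are Aronszajn null.
\end{thm}
\begin{proof}
Let $E$ be a Borel set which is not Aronszajn null, and let $\{X_i\}$ be a
sequence with dense span for which $E$ has no decomposition. Passing to a
subsequence with the same span, we may assume that the $X_i$ are linearly
independent. Let $K_n$ be the subgroup whose Lie algebra is generated by
$X_1,\ldots,X_n$.

There is a finer Polish topology on $G$, with the same Borel sets, in which $E$ is
open and closed \cite[Theorem 13.1]{Kec95}. Choose a complete metric $\rho\le1$
for it with $\rho=1$ on $E\times E^c$.

For a tuple $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_n)$ of positive
rationals, let $\xi_\varepsilon\in K_n$ be the variable \eqref{e.series} for the
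sequence $(\varepsilon_1X_1,\ldots,\varepsilon_nX_n,0,\ldots)$. The empty tuple
gives the identity. Define Borel functions on $G$ by
\[ \Delta_{\varepsilon,k}(x)
=\mathbb E\,\rho\big(x\xi_\varepsilon,\,x\xi_{(\varepsilon,1/k)}\big). \]
For $x_0\in G$, the map $y\mapsto x_0y$ from $K_{n+1}$ to $(G,\rho)$ is Borel. By
Lusin's theorem, its right translates vary continuously in local $L^1$ distance.
Since $\xi_{(\varepsilon,1/k)}\to\xi_\varepsilon$ almost surely, it follows that
$\Delta_{\varepsilon,k}\to0$ in $L^1_{\mathrm{loc}}$ on each coset $x_0K_{n+1}$.
By Fatou's lemma,
\[ N_\varepsilon=\{x:\liminf_{k\to\infty}\Delta_{\varepsilon,k}(x)>0\} \]
is $K_{n+1}$-null. Lemma \ref{l.decomp} shows that the countably many sets
$N_\varepsilon$ do not cover $E$. Fix $x\in E$ outside all of them.

We may now choose $\varepsilon_1,\varepsilon_2,\ldots$ successively, each as small
as we wish, so that the variables
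$\xi_n=\xi_{(\varepsilon_1,\ldots,\varepsilon_n)}$ satisfy
\[ \sum_{n\ge0}\mathbb E\,\rho(x\xi_n,x\xi_{n+1})\le\tfrac12, \]
and so that $a_i=\varepsilon_iX_i$ satisfy \eqref{e.lac}. By Example \ref{ex.l1},
$\xi_n$ converges almost surely to a variable $\xi$ whose law $\nu$ is a heat
kernel measure. With probability at least $1/2$, we have
$\sum_n\rho(x\xi_n,x\xi_{n+1})<1$. On this event $x\xi_n$ stays in $E$ and has a
$\rho$-limit in $E$. The limit equals $x\xi$ because the topology of $\rho$ is
finer. Thus $\nu(x^{-1}E)\ge1/2$.
\end{proof}

\subsection{Absolute continuity along horizontal lines}
\begin{thm}
\label{t.ac}
If \eqref{F} holds, then Aronszajn null sets are heat kernel null.
\end{thm}
\begin{proof}
Let $\nu$ be a heat kernel measure, and use Notation \ref{n.F}. The $h_i$ have
dense span in $W$, and the Aronszajn null sets form a left invariant class. So it
suffices to show that $\nu$ vanishes on $h_i$-null sets for every $i$.

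\emph{Directions in $\mathfrak n$.} For $i>q$, let $\mathfrak k_i$ be the span of
$h_i$ and all vectors $\ad_{h_{j_1}}\cdots\ad_{h_{j_l}}h_i$. It lies in
$\mathcal Uh_i+\mathfrak c$, so it is finite dimensional. Being closed and
invariant under all $\ad_{h_j}$, it is an ideal. The sum
$\mathfrak k=\sum_{i>q}\mathfrak k_i$ is dense in $\mathfrak n$, and hence
$\mathfrak c=[\mathfrak k,\mathfrak k]\subset\mathfrak k$.

For $X\in\mathfrak k_i$, put $w_X(t)=\Ad(g_t)X\in\mathfrak k_i$. By \eqref{e.Ad}
and Proposition \ref{p.int}, this is a continuous semimartingale with
\[ d\langle w_X,B^j\rangle_t=w_{[h_j,X]}(t)\,dt. \]
Let $S_i$ be the random subspace spanned by $\{w_{h_i}(t):0\le t\le1\}$. If $w_X$
almost surely takes values in $S_i$, then so do the Riemann sums for
$\langle w_X,B^j\rangle$. The same is then true of their limit and of its
derivative $w_{[h_j,X]}$. By induction, $w_X(1)\in S_i$ almost surely for all
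$X\in\mathfrak k_i$.

Now $\tilde X(g_1)=R_{g_1*}\Ad(g_1)X$. By \eqref{e.var}, Lemma \ref{l.ac} applies
with $v_i=R_{g_1*}w_{h_i}$. It shows that $\nu$ vanishes on $X$-null sets for
every non-zero $X\in\mathfrak k$. This covers $h_i$ for $i>q$. By Lemma
\ref{l.decomp}, it also shows that $\nu$ vanishes on $C$-null sets.

\emph{Directions in $F$.} Let $X=h_i$ with $i\le q$, and let $E$ be $X$-null. Let
$E'$ be the set of $g$ for which $\{c\in C:gc\in E\}$ has positive Haar measure.
Then $E\setminus E'$ is $C$-null, and $E'$ is a union of cosets of $C$. Fubini's
theorem in the group with Lie algebra $\R X\oplus\mathfrak c$ shows that $E'$ is
$X$-null. It remains to prove that $\nu(E')=0$.

Let $Q(x)=(\varphi_b(x)\varphi_{b'}(x))_{b,b'}$ and
$\Gamma=\int_0^1Q(f_t)\,dt$. Take independent copies $\zeta_1,\ldots,\zeta_d$ of
$B_1'$, independent of $f$. Conditionally on $f$, the integrals in
\eqref{e.factor} at time one have the joint law of $\Gamma^{1/2}\zeta$. Therefore
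\[ \nu(E')=\mathbb P\Big(\exp\Big(\sum_bu_b(\Gamma^{1/2}\zeta)_b\Big)f_1
\in E'\Big). \]
For fixed $\zeta$, this event says that $Y=(\Gamma,f_1)$ belongs to a
$(0,X)$-null subset of the finite dimensional group $\R^{d\times d}\times G_F$.
The functional $Y$ is polynomial by \eqref{e.CS}. For $\dot\theta=\chi X$, the
variation formula gives $\partial_\theta Y=\int_0^1\chi(s)v(s)\,ds$, where
\[ v(s)=\Big(\int_s^1Q'(f_t)R_{f_t*}\Ad(f_s)X\,dt,\ R_{f_1*}\Ad(f_s)X\Big). \]
This path is continuous, and $v(1)=(0,\tilde X(f_1))$. Lemma \ref{l.ac} gives
$\nu(E')=0$.
\end{proof}

\subsection{Singular heat kernel measures}
\begin{thm}
\label{t.sing}
Suppose that \eqref{F} fails. Then there are a heat kernel measure $\nu$, a
non-zero $\kappa\in W^*$, and a Borel set $E$ with $\nu(E)=1$, such that every
horizontal line $\{ge^{tX}\}$ with $\kappa(X)\ne0$ meets $E$ in at most two
points. In particular, $E$ is Aronszajn null.
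\end{thm}

We prove this after two lemmas and a proposition. Assume throughout this
subsection that \eqref{F} fails, so that $\dim\A=\infty$ by Proposition \ref{p.F}.

\begin{notation}
Let $p\ge1$ be the least index with $\dim\A_p=\infty$, and now put
\[ W_0=\{x\in W:x\cdot\A_j=0\text{ for }0\le j\le p-2\}. \]
By the minimality of $p$, this subspace has finite codimension, and so it is
closed. Let $e_1,\ldots,e_q$ be a basis of a complement $F$. Fix a non-zero
$\kappa\in W^*$ which vanishes on $F$, and extend it to $G$ through the projection
onto $W$.

Choose a basis $\alpha_1,\ldots,\alpha_{d'}$ of $\A_{p-1}$ such that
$\alpha_{d+1},\ldots,\alpha_{d'}$ span the space of those $\alpha$ for which
$W_0\cdot\alpha$ is finite dimensional. The space
\[ Z=\spn(F\cdot\A_{p-1})+\sum_{b>d}W_0\cdot\alpha_b \]
is finite dimensional and $\A_p$ is not, so $d\ge1$. Call a finite or infinite
sequence $\{a_k\}\subset W_0$ \emph{free} if the vectors $a_k\cdot\alpha_b$, for
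$b\le d$, are linearly independent modulo $Z$.

For $a\in\ell^1(W_0)$, let $\nu_a$ be the law of \eqref{e.series} for the sequence
$(e_1,\ldots,e_q,a_1,a_2,\ldots)$. Finite sequences are padded with zeros. We
write $\beta^i$ for the Brownian motion attached to $e_i$, and $B^k$ for the one
attached to $a_k$. For $g$ in the subgroup generated by $W$, put
$\Phi(g)=[\Ad(g)|_W]\in\A$.
\end{notation}

For $J=(j_2,\ldots,j_p)$, let $c_J$ be the coefficient of $\alpha_1$ in
$e_{j_2}\cdots e_{j_p}\cdot\iota$. These words span $\A_{p-1}$, so some $c_J$ is
non-zero. Define
\begin{equation}
\label{e.psi}
\psi_k(t)=\sum_Jc_J\int_{0<s_1<\cdots<s_p<t}
\delta B^k_{s_1}\,\delta\beta^{j_2}_{s_2}\cdots\delta\beta^{j_p}_{s_p}.
\end{equation}
If $p=1$, then $\psi_k$ is a non-zero multiple of $B^k$.

\begin{lem}
\label{l.psi}
Let $a_1,\ldots,a_n$ be free, and let $g_t$ be driven by
$\sum\beta^ie_i+\sum_{k\le n}B^ka_k$. There are linear functionals $\lambda_k$ on
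$\A$ such that $\lambda_k(\Phi(g_t))=\psi_k(t)$ for $k\le n$.
\end{lem}
\begin{proof}
Let $\lambda_k(a_k\cdot\alpha_1)=1$. Let $\lambda_k$ vanish on the other vectors
$a_i\cdot\alpha_b$, on $Z$, and on $\A_j$ for $j\ne p$. Apply $\lambda_k$ to
\eqref{e.Ad}. Only words $x_1\cdots x_p\cdot\iota$ contribute, and such a word is
zero if one of $x_2,\ldots,x_p$ lies in $W_0$. Among the remaining words,
$\lambda_k$ takes the value $c_J$ on $a_ke_{j_2}\cdots e_{j_p}\cdot\iota$ and
vanishes when $x_1\neq a_k$.
\end{proof}

We next show that the Gram matrix of the paths $\psi_k$ prevents the endpoints
$B^k_1$ from moving along a line. The recovery formula in the proof is that of
ridge regression.

\begin{lem}
\label{l.recover}
There is a Borel set $D\subset\R^{\N\times\N}\times\R^\N$ which almost surely
contains
\begin{equation}
\label{e.data}
\big((\langle\psi_i,\psi_k\rangle_{L^2[0,1]})_{i,k},\ (B^k_1)_k\big)
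\end{equation}
and has the following property. If $(\Gamma,u+tx)\in D$ for three different
values of $t$, then $x=0$.
\end{lem}
\begin{proof}
Write $(\Gamma,u)$ for \eqref{e.data}. By Chen's identity, $\psi_k(t)$ is a finite
sum of terms $U_t\int_0^tU'_s\,dB^k_s$, where $U$ and $U'$ are continuous
processes determined by $\beta$. So, conditionally on $\beta$, the pairs
$(\psi_k,u_k)$ are independent, identically distributed, centered Gaussian
elements of $L^2[0,1]\times\R$.

Moreover, $u_k$ is almost surely a measurable function of $(\beta,\psi_k)$. To see
this, choose $J$ with $c_J\ne0$. Take the covariation of $\psi_k$ with
$\beta^{j_p}$ and differentiate in time. Repeat with
$\beta^{j_{p-1}},\ldots,\beta^{j_2}$. By \eqref{e.psi}, the result is $c_JB^k$.

Condition on $\beta$. Let $\Sigma$ be the covariance operator of $\psi_k$, with
positive eigenvalues $\sigma_j$ and orthonormal eigenvectors $v_j$, and let
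$\mu=\mathbb E[u_k\psi_k\mid\beta]$. The independent standard normal variables
$\xi_{kj}=\sigma_j^{-1/2}\langle\psi_k,v_j\rangle$ determine $\psi_k$, hence
$u_k$, and they are jointly Gaussian with $u_k$. Thus $u_k=\sum_jb_j\xi_{kj}$ for
some $b\in\ell^2$, and $\mu=\sum_jb_j\sigma_j^{1/2}v_j$. It follows that
\[ \langle(\Sigma+\tau)^{-1}\mu,\psi_k\rangle
=\sum_j\frac{\sigma_j}{\sigma_j+\tau}\,b_j\xi_{kj}\longrightarrow u_k
\quad\text{as }\tau\downarrow0 \]
in conditional $L^2$, and so in probability. Fix a deterministic sequence
$\tau_l\downarrow0$ along which the convergence is almost sure for every $k$.

Let $\Gamma_n$ and $u^{(n)}$ denote truncations to the indices at most $n$. Set
$\Sigma_n=\frac1n\sum_{i\le n}\psi_i\otimes\psi_i$ and
$\mu_n=\frac1n\sum_{i\le n}u_i\psi_i$. For $k\le n$,
\[ \langle(\Sigma_n+\tau)^{-1}\mu_n,\psi_k\rangle
=\big(\Gamma_n(\Gamma_n+n\tau)^{-1}u^{(n)}\big)_k. \]
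By the strong law of large numbers, $\Sigma_n\to\Sigma$ in Hilbert-Schmidt norm
and $\mu_n\to\mu$. Hence, almost surely,
\begin{equation}
\label{e.D}
\frac{|u^{(n)}|^2}{n}\to1\quad\text{and}\quad
u_k=\lim_{l\to\infty}\lim_{n\to\infty}
\big(\Gamma_n(\Gamma_n+n\tau_l)^{-1}u^{(n)}\big)_k\ \text{ for all }k.
\end{equation}
Let $D$ be the set of pairs satisfying \eqref{e.D} for which every $\Gamma_n$ is
positive semi-definite.

Suppose that $(\Gamma,u+tx)\in D$ for three values of $t$. The quadratic
polynomials $|u^{(n)}+tx^{(n)}|^2/n$ tend to $1$ at these values, so
$|x^{(n)}|^2/n\to0$. Since $\sqrt s/(s+n\tau)\le1/(2\sqrt{n\tau})$ for $s\ge0$,
\[ \big|\big(\Gamma_n(\Gamma_n+n\tau)^{-1}x^{(n)}\big)_k\big|
\le\Gamma_{kk}^{1/2}\,\frac{|x^{(n)}|}{2\sqrt{n\tau}}\longrightarrow0. \]
Subtracting the second identity in \eqref{e.D} at two values of $t$ gives $x_k=0$.
\end{proof}

\begin{defn}
An \emph{$\varepsilon$-triple} is a triple of points on a horizontal line whose
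values under $\kappa$ are pairwise at least $\varepsilon$ apart. A set is
\emph{$\varepsilon$-thin} if it contains no $\varepsilon$-triple.
\end{defn}

Points $x_0,x_1,x_2$ lie on a horizontal line exactly when $x_0^{-1}x_1$ and
$x_0^{-1}x_2$ are linearly dependent elements of $W$. So the
$\varepsilon$-triples form a closed subset of $G^3$. Consequently, a compact
$\varepsilon$-thin set has an open $\varepsilon$-thin neighborhood.

\begin{prop}
\label{p.dense}
Let $\varepsilon>0$. The set $O_\varepsilon$ of those $a\in\ell^1(W_0)$ for which
some open $\varepsilon$-thin set $U$ has $\nu_a(U)>1-\varepsilon$ is open and
dense.
\end{prop}
\begin{proof}
The map $a\mapsto\nu_a$ is weakly continuous by Example \ref{ex.l1}, so
$O_\varepsilon$ is open.

By Lemma \ref{l.rank}(1), there is a free sequence $a'$ of any finite length. If
$a$ has the same length, then $a+ta'$ is free for all but finitely many $t$. So
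finite free sequences are dense, and it suffices to approximate one of them, say
$(a_1,\ldots,a_N)$. By the same lemma, it extends to an infinite free sequence
with $a_k\in W_0\cap\ker\kappa$ for $k>N$. Rescaling preserves freeness, so we may
make $\sum_{k>N}\|a_k\|$ as small as we wish.

\emph{Step 1: truncating the Gram matrix.} Choose a compact $D_0\subset D$ which
contains \eqref{e.data} with probability greater than $1-\varepsilon$. For
$n\ge N$, let $\mathcal R_n$ be the set of triples $(\Gamma^i,u^i)_{i=0,1,2}$ with
the following three properties:
\begin{itemize}
\item the $n\times n$ truncations of the $\Gamma^i$ agree;
\item the truncations of the $u^i$ are collinear in $\R^n$;
\item the numbers $\sum_{k\le N}\kappa(a_k)u^i_k$ are pairwise at least
$\varepsilon$ apart.
\end{itemize}
The sets $\mathcal R_n$ are closed and decreasing. Their intersection misses
$D_0^3$ by Lemma \ref{l.recover}. By compactness, we may fix $n$ with
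$\mathcal R_n\cap D_0^3=\emptyset$.

\emph{Step 2: a group whose endpoint records the Gram matrix.} Let $\g_0$ be the
subalgebra generated by $e_1,\ldots,e_q,a_1,\ldots,a_n$, with group $G_0$, and let
$g_t$ be as in Lemma \ref{l.psi}. Let $\mathcal M\subset\A$ be the finite
dimensional $\g_0$-module generated by $\iota$. For $m\le\infty$, form the group
$\widehat G_m=\mathcal M^m\rtimes G_0$, with the product topology and the
multiplication
\[ (z,g)(z',g')=(z+g\cdot z',gg'). \]
Let $Y_j$ be the element $\iota$ in the $j$-th copy of $\mathcal M$. The
horizontal vectors of $\widehat G_m$ are $X=X_0+\sum_jx_jY_j$, with
$X_0\in\g_0\cap W$ and $x\in\R^m$. Its horizontal lines are
\begin{equation}
\label{e.line}
(z,g)e^{tX}=\big((z_j+x_jv(t))_j,\ ge^{tX_0}\big),\qquad
v(t)=\int_0^t\Phi(ge^{sX_0})\,ds.
\end{equation}
We define thinness in $\widehat G_m$ using $\kappa(z,g)=\kappa(g)$.

Attach new independent Brownian motions $\hat B^j$ to the $Y_j$. The Brownian
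motion on $\widehat G_m$ then has endpoint $(z,g_1)$, where
$z_j=\int_0^1\Phi(g_s)\,d\hat B^j_s$. Conditionally on the path $g$, the $z_j$ are
independent and identically distributed. So, almost surely,
\[ \Theta(z):=\lim_{m\to\infty}\frac1m\sum_{j\le m}z_j\otimes z_j
=\int_0^1\Phi(g_s)\otimes\Phi(g_s)\,ds. \]
Let $\lambda_0$ be the coefficient of $\iota$ in the $\A_0$ component. Then
$\lambda_0\circ\Phi=1$, and Lemma \ref{l.psi} gives
\[ (\lambda_0\otimes\lambda_0)\Theta=1,\qquad
(\lambda_i\otimes\lambda_k)\Theta=\langle\psi_i,\psi_k\rangle
\quad(1\le i,k\le n). \]

For $g\in G_0$, let $u(g)\in\R^n$ consist of the coefficients of
$a_1,\ldots,a_n$ in its first layer. Let $D_1\subset\widehat G_\infty$ be the set
of $(z,g)$ such that $\Theta(z)$ exists, $(\lambda_0\otimes\lambda_0)\Theta(z)=1$,
and
\[ \big(((\lambda_i\otimes\lambda_k)\Theta(z))_{1\le i,k\le n},\ u(g)\big) \]
is the truncation of a point of $D_0$. The endpoint lies in the Borel set $D_1$
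with probability greater than $1-\varepsilon$.

Suppose that the line \eqref{e.line} contains an $\varepsilon$-triple from $D_1$.
Since $\lambda_0(v(t))=t$, the averages
$\frac1m\sum_{j\le m}(\lambda_0(z_j)+tx_j)^2$ tend to $1$ for three values of $t$.
Hence $\frac1m\sum_{j\le m}x_j^2\to0$. By the Cauchy-Schwarz inequality, $\Theta$
is then the same at the three points. This gives an element of
$\mathcal R_n\cap D_0^3$, contrary to Step 1. So $D_1$ is $\varepsilon$-thin.

Take a compact subset of $D_1$ of probability greater than $1-\varepsilon$. A
triple in $\widehat G_\infty$ is an $\varepsilon$-triple exactly when all its
projections to the groups $\widehat G_m$, $m<\infty$, are. By compactness, for
some finite $m$ the projection $D_2\subset\widehat G_m$ of this subset is
$\varepsilon$-thin. Fix this $m$.

\emph{Step 3: approximating $\widehat G_m$ by subgroups of $G$.} Let $\mathcal O$
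be the span of the restrictions to $W$ of all products of the operators
$\ad_{e_i}$ and $\ad_{a_k}$, $k\le n$, including the empty product. This space is
finite dimensional, and its image in $\A$ is $\mathcal M$. Let $Z'$ be the span of
$\g_0$ and the ranges of the finite rank members of $\mathcal O$; it is finite
dimensional.

Apply Lemma \ref{l.rank}(1) on $W_0\cap\ker\kappa$, modulo $Z'$, to operators in
$\mathcal O$ representing a basis of $\mathcal M$. We obtain
$y_1,\ldots,y_m\in W_0\cap\ker\kappa$ and a linear map $\Lambda:\g\to\mathcal M^m$
which vanishes on $Z'$ and sends $Ay_j$ to $[A]$ in the $j$-th copy of
$\mathcal M$, for every $A\in\math\mathcal O$. We use $\Lambda$ only on a finite
dimensional subspace. Note that the vectors $e_i,a_k,y_j$ are linearly
independent.

Let $\mathfrak f$ be the free nilpotent Lie algebra of step $r$ on $q+n+m$
generators, also viewed as a group. Let $\pi_*:\mathfrak f\to\widehat G_m$ be the
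homomorphism sending the generators to $e_i,a_k,Y_j$. For $\eta>0$, let
$\pi_\eta:\mathfrak f\to\g$ send them to $e_i,a_k,\eta y_j$. Write
$\xi\in\mathfrak f$ as $\sum_l\xi_l$, where $\xi_l$ has degree $l$ in the last $m$
generators. Then $\pi_\eta\xi=\sum_l\eta^l\pi_1\xi_l$. Here $\pi_1\xi_0\in\g_0$
and $\pi_1\xi_1=\sum_jA_jy_j$ with $A_j\in\mathcal O$. In the Lie algebra
$\mathcal M^m\rtimes\g_0$, we have $\pi_*\xi=(([A_j])_j,\pi_1\xi_0)$. Therefore
\begin{equation}
\label{e.degen}
(\eta^{-1}\Lambda\pi_\eta,\ \pi_\eta)\longrightarrow\pi_*
\quad\text{as }\eta\to0,
\end{equation}
as linear maps on $\mathfrak f$. In particular, every limit of elements of
$\ker\pi_\eta$, as $\eta\to0$, belongs to $\ker\pi_*$.

Choose a compact $L\subset\pi_*^{-1}(D_2)$ which contains the endpoint of the
Brownian motion on $\mathfrak f$ with probability greater than $1-\varepsilon$.
We claim that $\pi_\eta(L)$ is $\varepsilon$-thin for small $\eta$. Otherwise,
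along a sequence $\eta\to0$, there are $S_0,S_1,S_2\in L$ whose images under
$\pi_\eta$ form an $\varepsilon$-triple. Let $x_i$ be the first layer of $S_i$.
Then, in exponential coordinates,
\[ S_0^{-1}S_i-(x_i-x_0)\in\ker\pi_\eta\qquad(i=1,2). \]
The vectors $x_1-x_0$ and $x_2-x_0$ are linearly dependent, since $\pi_\eta$ is
injective on the first layer. Also $\kappa\circ\pi_\eta=\kappa\circ\pi_*$, since
$\kappa(y_j)=0$. Pass to a subsequence along which the $S_i$ converge. By
\eqref{e.degen}, the images of the limits under $\pi_*$ form an
$\varepsilon$-triple in $D_2$, which is impossible. This proves the claim.

The compact set $\pi_\eta(L)$ has measure greater than $1-\varepsilon$ for the
measure associated with $(a_1,\ldots,a_n,\eta y_1,\ldots,\eta y_m)$. So this
sequence lies in $O_\varepsilon$ for small $\eta$, and it is as close as we wish
to $(a_1,\ldots,a_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sing}]
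In the Banach space $\ell^1(W_0)$, the sequences with dense span in $W_0$ form a
dense $G_\delta$ set. So do the sequences satisfying \eqref{e.lac}, because that
inequality is an open condition for each $n$, and it holds for a linearly
independent sequence of length $n$ padded with zeros. By Baire's theorem and
Proposition \ref{p.dense}, some $a$ has both properties and lies in $O_{2^{-k}}$
for every $k$.

Apply Lemma \ref{l.basis} in $W_0$, and take the product with the Gaussian
measure on $F$ for which the $e_i$ are orthonormal. By Example \ref{ex.l1},
$\nu=\nu_a$ is a heat kernel measure. Let $U_k$ be open $2^{-k}$-thin sets with
$\nu(U_k)>1-2^{-k}$, and put $E=\liminf_kU_k$. Then $\nu(E)=1$ by the
Borel-Cantelli lemma.

Three distinct points of $E$ on a line with $\kappa(X)\ne0$ would form a
$2^{-k}$-triple in $U_k$ for large $k$. So each such line meets $E$ at most twice,
and $E$ is $X$-null whenever $\kappa(X)\ne0$. Every sequence with dense span
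contains such an $X$, so $E$ is Aronszajn null.
\end{proof}

\subsection{Classification and differentiability}
Theorems \ref{t.csornyei}, \ref{t.ac}, and \ref{t.sing}, with Proposition
\ref{p.F}, give the main result.

\begin{thm}
\label{t.main}
Let $G$ be a Banach Carnot group. Every heat kernel null set is Aronszajn null,
and the following are equivalent.
\begin{enumerate}
\item The Aronszajn null sets and the heat kernel null sets coincide.
\item $\g$ has a closed ideal $\mathfrak n$ of finite codimension with
$\dim[\mathfrak n,\mathfrak n]<\infty$.
\item $\ad_x$ has finite rank for all $x$ in a subspace of finite codimension in
$W$.
\end{enumerate}
\end{thm}

Equip $G$ with a complete left invariant distance which induces its topology and
is homogeneous under the dilations. A function $\phi:G\to\R$ is \emph{G\^ateaux
differentiable} at $g$ if $(\phi(g\,D_th)-\phi(g))/t$ converges as $t\to0$ for
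every $h\in G$, and the limit is a continuous homomorphism in $h$.

\begin{cor}
If \eqref{F} holds, then every Lipschitz function $\phi:G\to\R$ is G\^ateaux
differentiable almost everywhere with respect to every heat kernel measure.
\end{cor}
\begin{proof}
By the main theorem of \cite{LLM21}, $\phi$ is G\^ateaux differentiable outside a
Borel set $\Omega$ with the following property. For every increasing sequence
$K_n$ of finite dimensional Carnot subgroups with dense union, $\Omega$ is the
union of $K_n$-null sets $\Omega_n$. By Lemma \ref{l.decomp}, $\Omega$ is
Aronszajn null. Now apply Theorem \ref{t.ac}.
\end{proof}

\begin{remark}
Theorem \ref{t.equiv} gives no $L^p$ bounds on the Radon-Nikodym derivatives, such
as those proved in step two in \cite{BGM13}. We also do not decide whether the
last corollary can fail without \eqref{F}. Finally, the definition in
\cite{LLM21} allows groups which are not nilpotent or not modeled on a Banach
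space, and these lie outside Theorem \ref{t.main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ami65}
S.~A. Amitsur, \emph{Generalized polynomial identities and pivotal monomials},
Trans. Amer. Math. Soc. \textbf{114} (1965), 210--226.

\bibitem{Aro76}
N.~Aronszajn, \emph{Differentiability of Lipschitzian mappings between Banach
spaces}, Studia Math. \textbf{57} (1976), 147--190.

\bibitem{BGM13}
F.~Baudoin, M.~Gordina, and T.~Melcher, \emph{Quasi-invariance for heat kernel
measures on sub-Riemannian infinite-dimensional Heisenberg groups}, Trans. Amer.
Math. Soc. \textbf{365} (2013), 4313--4350.

\bibitem{BAL91}
G.~Ben Arous and R.~L\'eandre, \emph{D\'ecroissance exponentielle du noyau de la
chaleur sur la diagonale. II}, Probab. Theory Related Fields \textbf{90} (1991),
377--402.

\bibitem{Bog98}
V.~I. Bogachev, \emph{Gaussian measures}, Math. Surveys Monogr., vol.~62, Amer.
Math. Soc., Providence, RI, 1998.

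\bibitem{Cas93}
F.~Castell, \emph{Asymptotic expansion of stochastic flows}, Probab. Theory
Related Fields \textbf{96} (1993), 225--239.

\bibitem{Cso99}
M.~Cs\"ornyei, \emph{Aronszajn null and Gaussian null sets coincide}, Israel J.
Math. \textbf{111} (1999), 191--201.

\bibitem{DLS98}
Yu.~A. Davydov, M.~A. Lifshits, and N.~V. Smorodina, \emph{Local properties of
distributions of stochastic functionals}, Transl. Math. Monogr., vol.~173, Amer.
Math. Soc., Providence, RI, 1998.

\bibitem{DEM16}
B.~K. Driver, N.~Eldredge, and T.~Melcher, \emph{Hypoelliptic heat kernels on
infinite-dimensional Heisenberg groups}, Trans. Amer. Math. Soc. \textbf{368}
(2016), 989--1022.

\bibitem{DG08}
B.~K. Driver and M.~Gordina, \emph{Heat kernel analysis on infinite-dimensional
Heisenberg groups}, J. Funct. Anal. \textbf{255} (2008), 2395--2461.

\bibitem{EGLL23}
N.~Eldredge, M.~Gordina, E.~Le Donne, and S.~Li, \emph{Notions of null sets in
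infinite-dimensional Carnot groups}, arXiv:2304.14524 (2023).

\bibitem{Kec95}
A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math.,
vol.~156, Springer, New York, 1995.

\bibitem{LLM21}
E.~Le Donne, S.~Li, and T.~Moisala, \emph{Infinite-dimensional Carnot groups and
G\^ateaux differentiability}, J. Geom. Anal. \textbf{31} (2021), 1756--1785.

\bibitem{MR14}
V.~Magnani and T.~Rajala, \emph{Radon-Nikodym property and area formula for Banach
homogeneous group targets}, Int. Math. Res. Not. IMRN (2014), no.~23, 6399--6427.

\bibitem{Mel09}
T.~Melcher, \emph{Heat kernel analysis on semi-infinite Lie groups}, J. Funct.
Anal. \textbf{257} (2009), 3552--3592; arXiv:0902.2500.

\bibitem{Mel21}
T.~Melcher, \emph{Stochastic integrals and Brownian motion on abstract nilpotent
Lie groups}, J. Math. Soc. Japan \textbf{73} (2021), 1159--1185.

\bibitem{Neu54}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc.
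\textbf{29} (1954), 236--248.

\bibitem{Phe78}
R.~R. Phelps, \emph{Gaussian null sets and differentiability of Lipschitz map on
Banach spaces}, Pacific J. Math. \textbf{77} (1978), 523--531.

\bibitem{Str87}
R.~S. Strichartz, \emph{The Campbell-Baker-Hausdorff-Dynkin formula and solutions
of differential equations}, J. Funct. Anal. \textbf{72} (1987), 320--345.

\end{thebibliography}

\end{document}
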